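\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QED}{\hspace*{\fill}\rule{2.5mm}{2.5mm}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\po}{\partial_\omega}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}

\begin{document}

\begin{center}
\Large{\bf The plane wave parametrix at initial time: the sharp modulus of continuity for the phase}
\end{center}
\begin{center}
Claude\\
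Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}

{\bf Abstract.} As a step towards the bounded $L^2$ curvature theorem, Szeftel proved that a plane wave parametrix with a rough phase $u(x,\om)$ generates all Cauchy data of finite energy. His six assumptions involve up to three derivatives of $u$ in $x$ and three in $\om$. We determine the regularity which this result requires. Near the flat case it holds for metrics which are only bounded and measurable and for phases which are only Lipschitz in $x$, provided that $\po\nabla u$ is Dini continuous in $\om$. It fails for every modulus of continuity which is not Dini. Our theorem contains that of Szeftel, and shows that four of his six assumptions can be dropped.

\section{Introduction}

Let ${\bf g}$ be a solution of the Einstein vacuum equations ${\bf R}_{\alpha\beta}=0$, with data $(\Sigma,g,k)$ on a maximal slice. The bounded $L^2$ curvature theorem of Klainerman, Rodnianski and Szeftel \cite{KRS} controls the time of existence by the $L^2$ norms of the curvature of $g$ and of $\nabla k$, and by the volume radius. Its proof represents the solutions of $\square_{\bf g}\phi=0$ by half waves
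$$Sf(t,x)=\int_{\Sp}\int_0^{+\infty}e^{i\la u(t,x,\om)}f(\la\om)\la^2d\la d\om,$$
where $u$ solves the eikonal equation. Szeftel's analysis of this parametrix has four steps: the construction of the phase on $\Sigma$ ({\bf C1}, see \cite{Sz1}), the control of the parametrix on $\Sigma$ ({\bf C2}), the space-time regularity of the phase ({\bf C3}), and the control of the error term ({\bf C4}).

This paper is about step {\bf C2}, the main theorem of \cite{Sz2}. It states that two half waves generate any data of finite energy, in a unique way and with amplitudes bounded by the energy. It is proved there under six assumptions. These include $L^2$ bounds on $\nabla^2\po u$ and on most components of $\nabla^3u$, and a local $L^\infty$ bound on $\po^3u$.

We show that no continuity of $\nabla u$ in $x$ is needed, and we find the exact requirement in $\om$. Consider the phases on $\R^3\times\Sp$ for which $F=\nabla u-\om$ satisfies
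\begin{equation}\label{class}
|F|+|\po F|\leq\ep,\qquad |\po F(x,\om)-\po F(x,\om')|\leq\ep\,\varpi(|\om-\om'|),
\end{equation}
where $\varpi$ is a modulus of continuity. Then {\em step {\bf C2} holds uniformly in the class \eqref{class}, for small $\ep$, if and only if}
\begin{equation}\label{dini}
\int_0^1\frac{\varpi(t)}{t}dt<+\infty.
\end{equation}

At time zero the parametrix is a Fourier integral operator of order zero. The classical $L^2$ theory of these operators \cite{Ho}, \cite{AF} uses many derivatives of the phase. Boulkhemair \cite{Bo} allows second derivatives in the Sj\"ostrand class, so that they are still continuous in all variables. Dos Santos Ferreira and Staubach \cite{DS} treat phases which are measurable in $x$ and smooth in the frequency, with a loss of derivatives. For the related generalized Radon transforms, Homan and Zhou \cite{HZ} prove that injectivity is stable under perturbations of the phase in $C^K$ for large $K$, and they ask what regularity their perturbation argument needs. The closest result to ours is \cite{Sz2} itself.

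The method of \cite{Sz2} is a decomposition in frequency and angle followed by integrations by parts, which is not available in the class \eqref{class}. We use instead:
\begin{itemize}
\item Kuranishi's change of variables (see \cite{Ho}), performed in $x$. It expresses the error in the Plancherel formula through the operator itself, so that this error can be absorbed.
\item An estimate for divided differences in an algebra of Schur multipliers of three variables (see \cite{JTT} for such algebras). This is where \eqref{dini} enters. The idea of viewing divided differences as Schur multipliers comes from the theory of operator Lipschitz functions, where there is no variable $x$; see \cite{APPS}.
\item A Carleson measure argument of the kind used for the $T(1)$ theorem \cite{DJ}, to separate distant directions.
\item A continuity argument for surjectivity. One is also used in \cite{Sz2}, in a set of smooth solutions of the constraint equations. We deform only the phase, and the constraints play no role.
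\end{itemize}

Section 2 states the results. Section 3 develops the $L^2$ theory of one half wave, and section 4 solves the system for the two half waves. Section 5 shows that \eqref{dini} is necessary. Section 6 shows that the phases of \cite{Sz2} satisfy our assumptions. Two lemmas are proved in the appendices.

\section{Main results}

We write $\xi=\la\om$ with $\la=|\xi|$, and $D=-i\nabla$. The symbol $\|\cdot\|$ denotes an $L^2$ norm or the corresponding operator norm.

\subsection{Presentation of the parametrix}

Let $g$ be a Riemannian metric on $\Sigma=\R^3$. Let $u(x,\om)$ be a real continuous function which is Lipschitz in $x$, and let $a=|\nabla u|_g^{-1}$ be its lapse. As in \cite{Sz2}, set
$$M_\pm f(x)=\int_{\R^3}e^{\pm i\la u(x,\pm\om)}f(\xi)d\xi,\qquad Q_\pm f(x)=\int_{\R^3}e^{\pm i\la u(x,\pm\om)}a(x,\pm\om)^{-1}f(\xi)d\xi.$$
The half waves with amplitudes $f_+$ and $f_-$ have Cauchy data $(\phi_0,\phi_1)$ exactly when
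\begin{equation}\label{system}
\left\{\begin{array}{l}
M_+f_++M_-f_-=\phi_0,\\
Q_+(\la f_+)-Q_-(\la f_-)=i\phi_1.
\end{array}\right.
\end{equation}
For a symbol $b$ we also set
$$U_bf(x)=(2\pi)^{-3/2}\int_{\R^3}e^{i\la u(x,\om)}b(x,\xi)f(\xi)d\xi,\qquad U=U_1.$$
These operators are first defined for $f\in L^2$ with bounded support, and then extended by density.

\subsection{Regularity assumptions on the phase}

For a function $F(x,\om)$ which is measurable in $x$ and $C^1$ in $\om$, let
$$\varpi_F(t)=\operatorname*{ess\,sup}_x\sup_{|\om-\om'|\leq t}|\po F(x,\om)-\po F(x,\om')|,$$
$$\|F\|_{\cD}=\|F\|_{L^\infty}+\|\po F\|_{L^\infty}+\int_0^1\varpi_F(t)\frac{dt}{t}.$$
We use the same notation when the second variable lies in a disc of $\R^2$.

\vspace{0.2cm}

\noindent{\bf Assumption A} (Dini regularity in $\om$): $\ \|\nabla u-\om\|_{\cD}\leq\ep$.

\vspace{0.2cm}

The assumptions of \cite{Sz2} include no pointwise bound on $\po a$. To cover them we allow a rougher scalar factor in $\nabla u$. Let $\cS$ be the space of Schur multipliers, that is, of functions
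$$b(x,\om)=\langle A(\om),B(x)\rangle$$
where $A$ and $B$ are bounded measurable maps into a separable Hilbert space. The norm $\|b\|_{\cS}$ is the infimum of $\sup|A|\,\|B\|_{L^\infty}$. We write $\cS(\Omega)$ when $\om$ is restricted to $\Omega$. Fix $\alpha=1/15$; any exponent in $(0,1)$ would do.

\vspace{0.2cm}

\noindent{\bf Assumption B} (general form): $\nabla u=c\,n$, where the scalar $c$ and the vector $n$ satisfy
\begin{equation}\label{B1}
\|n-\om\|_{\cD}\leq\ep,
\end{equation}
\begin{equation}\label{B2}
\|c-1\|_{\cS}\leq\ep,\qquad\|c-c(\cdot,\nu)\|_{\cS(\{|\om-\nu|\leq r\})}\leq\ep r^\alpha\quad\textrm{for all }\nu\in\Sp,\ r>0,
\end{equation}
and for some $R>0$, hence for all larger $R$,
\begin{equation}\label{B3}
\left\|\frac{u(x,\om)-u(0,\om)-x\cdot\om}{R+|x|}\right\|_{\cD}\leq\ep.
\end{equation}

Assumption A implies Assumption B with $c=1$. Indeed, \eqref{B3} follows by integrating $\nabla u-\om$ along rays.

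\subsection{Main results}

In the next two theorems $\ep_0>0$ and the implicit constants are universal, unless indicated otherwise.

\begin{theorem}\label{th1}
Let $u$ satisfy Assumption A, or more generally Assumption B, with $\ep\leq\ep_0$. Then $U$ is an isomorphism of $L^2(\R^3)$, and
$$\|U^*U-I\|+\|UU^*-I\|\lesssim\ep,\qquad\|U_b\|\lesssim\|b\|_{\cS}\lesssim\|b\|_{\cD}$$
for symbols $b(x,\om)$. If $p(\xi)$ is smooth away from $0$ and homogeneous of degree $0$, then
\begin{equation}\label{inter}
\|p(D)U-Up\|\lesssim_p\ep.
\end{equation}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{th2}
Let $u$ satisfy Assumption A, or more generally Assumption B, with $\ep\leq\ep_0$. Let $g$ be a measurable metric with $|g_{ij}-\de_{ij}|\leq\ep$. For every $(\phi_0,\phi_1)\in\dot H^1(\R^3)\times L^2(\R^3)$, the system \eqref{system} has exactly one solution with $\la f_\pm\in L^2(\R^3)$, and
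\begin{equation}\label{energy}
\|\nabla\phi_0\|^2+\|\phi_1\|^2=2(2\pi)^3(1+O(\ep))\left(\|\la f_+\|^2+\|\la f_-\|^2\right).
\end{equation}
\end{theorem}

Without the Dini condition, neither inequality in \eqref{energy} holds with any constant.

\begin{theorem}\label{th3}
Let $\varpi$ be continuous, concave and nondecreasing, with $\varpi(0)=0$ and $\int_0^1\varpi(t)dt/t=+\infty$. Let $g$ be Euclidean, and let $\ep,K>0$. There is a smooth phase $u$, equal to $x\cdot\om$ for $|x|\geq1$ and satisfying \eqref{class}, with the following property. As $f$ ranges over the nonzero elements of $C_c^\infty(\R^3\setminus0)$, each of the ratios
$$\frac{\|\nabla M_+f\|+\|Q_+(\la f)\|}{\|\la f\|},\qquad\frac{\|Uf\|}{\|f\|}$$
takes values larger than $K$ and values smaller than $1/K$.
\end{theorem}

Finally, we compare with \cite{Sz2}. There $\Sigma=\R^3$, and $g$ is Euclidean and $u=x\cdot\om$ for $|x|\geq2$; see \cite[section 2.1]{Sz1} and \cite[Remark 2.6]{Sz2}. Let $P_u$ be the level surfaces of $u(\cdot,\om)$, $N$ their unit normal, $\theta$ their second fundamental form, and $\nabb$ the tangential derivative. Assumptions 1 and 2 of \cite{Sz2} contain the following bounds, uniformly in $\om$:
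\begin{equation}\label{S1}
\begin{array}{r}
\|a-1\|_{L^\infty}+\|\nabla a\|_{L^\infty_uL^2(P_u)}+\|\nabb\nabla a\|_{L^2}+\|\theta\|_{H^1}\qquad\\[1mm]
+\|\po a\|_{H^1}+\|\po\theta\|_{H^1}+\|\nabla\po^2N\|_{L^2}\lesssim\ep,
\end{array}
\end{equation}
\begin{equation}\label{S2}
\big||N(x,\om)-N(x,\om')|-|\om-\om'|\big|\lesssim(\ep+|\om-\om'|)|\om-\om'|,\qquad\po^3u\in L^\infty_{\rm loc}.
\end{equation}

\begin{theorem}\label{th4}
In this setting assume only \eqref{S1} and \eqref{S2}, with $\ep$ small. Then the functions $u(\cdot,e_i)$, $i=1,2,3$, are global coordinates in which $g_{ij}=\de_{ij}+O(\ep)$ and Assumption B holds with constant $O(\ep^{1/22})$. Moreover, for every symbol $b(x,\om)$,
\begin{equation}\label{symb}
\|b\|_{\cS}\lesssim\sup_\om\left(\|b\|_{L^\infty}+\|\nabla b\|_{L^\infty_uL^2(P_u)}+\|\nabb\nabla b\|_{L^2}+\|\po b\|_{H^1}\right).
\end{equation}
\end{theorem}

Thus Theorems 2.8 and 2.10 of \cite{Sz2} follow from Theorems \ref{th1} and \ref{th2}, without Assumptions 3, 4, 5 and 6 of that paper.

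\begin{remark}
Assumption A is invariant under the scaling $u\mapsto\mu^{-1}u(\mu x,\om)$. It allows every H\"older modulus. The modulus $(\log(1/t))^{-\gamma}$ is admissible exactly when $\gamma>1$. The phase $(1+\ep)x\cdot\om$ shows that the order of the error in \eqref{energy} is optimal.
\end{remark}

\begin{remark}
Boundedness of $U$ needs no smallness (Remark \ref{large}). Invertibility is proved only near the flat phase, as in \cite{Sz2}. We make no claim about steps {\bf C3} and {\bf C4}.
\end{remark}

\section{Proof of Theorem \ref{th1} ($L^2$ theory of one half wave)}

Subtracting $u(0,\om)$ from $u$ multiplies $f$ by a function of modulus one. We may therefore assume $u(0,\om)=0$. Set $\Phi(x,\xi)=\la u(x,\om)$ and $h=u-x\cdot\om$.

\subsection{The basic computation}

The definition of $\cS$ makes sense with any variable in place of $\om$. Direct sums and tensor products show that $\cS$ is a Banach algebra. It contains the bounded functions of either variable alone. An operator between $L^2$ spaces has the same norm on Hilbert space valued functions. If $b=\langle A,B\rangle$, then $U_bf(x)=\langle U(Af)(x),B(x)\rangle$, and so
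\begin{equation}\label{amp}
\|U_b\|\leq\|b\|_{\cS}\|U\|,\qquad\|U_b^*\phi\|\leq\|U\|\,\sup|A|\,\big\||B|\phi\big\|.
\end{equation}

We need a version with three variables. Let $\DD$ be the closed unit disc of $\R^2$. Let $\cM$ be the space of functions
$$m(x,w,w')=\langle B(x)A(w),C(w')\rangle,\qquad w,w'\in\DD,\ w\neq w',$$
where $A$ and $C$ are bounded measurable maps into separable Hilbert spaces $H_1$ and $H_2$, and $B(x):H_1\to H_2$ is a bounded measurable family of operators. The norm is the infimum of the product of the three bounds. It dominates $\|m\|_{L^\infty}$, and it makes $\cM$ a Banach algebra which is stable under complex conjugation. Direct integrals show that the triangle inequality extends to integrals over a parameter. If $b\in\cS$, then $b(x,w)$ and $b(x,w')$ have norm at most $\|b\|_{\cS}$ in $\cM$. We write $O_{\cM}(\ep)$ and $O_{\cS}(\ep)$ for terms of norm $O(\ep)$ in these spaces.

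Let $\Gamma=\{\xi_3(w,1):\ \xi_3>0,\ w\in\DD\}$, and write $\xi=\xi_3(w,1)$, $\eta=\eta_3(w',1)$. For $f$ with bounded support in $\Gamma$,
\begin{equation}\label{basic}
(2\pi)^{-3}\iint e^{i\Phi(x,\xi)-i\Phi(x,\eta)}m\,f(\xi)\overline{f(\eta)}d\xi d\eta=\big\langle B(x)U(Af)(x),U(Cf)(x)\big\rangle.
\end{equation}
The integral in $x$ is thus at most $\|m\|_{\cM}\|U\|^2\|f\|^2$. We will find an exact Plancherel formula with $m=1+O_{\cM}(\ep)$. This leads to $\|U\|^2\leq1+C\ep\|U\|^2$ on $\Gamma$.

\subsection{Structure of the proof of Theorem \ref{th1}}

\subsubsection{Step 1: the estimate on a cone}

The following lemma is proved in Appendix A.

\begin{lemma}\label{divdiff}
There is a linear map which sends a function $F$ on $3\DD$ to a function $[F]=([F]_1,[F]_2)$ of $w\neq w'$ in $\DD$, with the following properties.
\begin{enumerate}
\item[(i)] For fixed $(w,w')$, $[F]$ is the integral of $F$ against a finite real measure. We have $F(w)-F(w')=(w-w')\cdot[F]$, and $[F]=\partial_wF$ if $F$ is affine.
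\item[(ii)] For $F=F(x,w)$, we have $\|[F]\|_{\cM}+\|F\|_{\cS(\DD)}\lesssim\|F\|_{\cD}$.
\item[(iii)] If $c$ satisfies \eqref{B2} on $10\DD$ and $\|n\|_{\cD}\lesssim1$ there, then
$$[cn]=[c]\,n(x,w)+c(x,w')[n]+O_{\cM}(\ep).$$
\end{enumerate}
\end{lemma}

Covering $\Sp$ by finitely many charts, we get $\|b\|_{\cS}\lesssim\|b\|_{\cD}$ on the sphere. Since $\nabla h=cn-\om$, this gives
\begin{equation}\label{gradh}
\|\nabla h\|_{\cS}\lesssim\ep.
\end{equation}

\begin{proposition}\label{cone}
If $f$ has bounded support in $\Gamma$, then $\|Uf\|^2=(1+O(\ep))\|f\|^2$.
\end{proposition}

The assumptions are invariant under rotations, and finitely many rotated copies of $\Gamma$ cover $\R^3\setminus0$. Hence $\|U\|\lesssim1$.

\subsubsection{Step 2: commutation with Fourier multipliers}

Let $\varphi$ be a smooth radial function, equal to 1 for $|\xi|\leq1$ and to 0 for $|\xi|\geq2$. For $j\in\Z$ set
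$$\psi_j=\varphi(2^{-j}\xi)-\varphi(2^{1-j}\xi),\quad P_j=\psi_j(D),\quad P_{\leq j}=\varphi(2^{-j}D),\quad\widetilde P_j=P_{\leq j+2}-P_{\leq j-3},$$
and $\widetilde U=\sum_j\widetilde P_jU\psi_j$.

\begin{proposition}\label{comm}
We have $\|U-\widetilde U\|\lesssim\ep$, and \eqref{inter} holds.
\end{proposition}

Choose finitely many real smooth functions $p_i$, homogeneous of degree 0 and supported in rotated copies of $\Gamma$, with $\sum p_i^2=1$. The two propositions give
\begin{equation}\label{isom}
\|Uf\|^2=\sum_i\|p_i(D)Uf\|^2=\sum_i\|U(p_if)\|^2+O(\ep)\|f\|^2=(1+O(\ep))\|f\|^2.
\end{equation}

\subsubsection{Step 3: surjectivity}

\begin{proposition}\label{onto}
We have $\|\widetilde U^*\phi\|^2\geq\frac12\|\phi\|^2$ for all $\phi\in L^2$.
\end{proposition}

\subsubsection{Proof of Theorem \ref{th1}}

By \eqref{isom}, $\|U^*U-I\|\lesssim\ep$. By Propositions \ref{comm} and \ref{onto}, $U^*$ is bounded below. Hence $U$ is invertible, and $UU^*$ is unitarily equivalent to $U^*U$. The bound for $U_b$ is \eqref{amp}, and \eqref{inter} is part of Proposition \ref{comm}. \QED

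\subsection{Proof of Proposition \ref{cone} (the estimate on a cone)}

Write $\Phi(x,\xi)=\xi_3v(x,w)$ and $x=(x',x_3)$. After multiplying $n$ by $(1+|w|^2)^{1/2}$, Assumption B holds for $v$ on $10\DD$, with $(w,1)$ in place of $\om$ and $C\ep$ in place of $\ep$. We use nothing else.

\vspace{0.2cm}

\noindent{\bf The change of variables.} For $w\neq w'$, define $Y(x,w,w')\in\R^3$ by
$$(Y_1,Y_2)=[v],\qquad Y_3=v(x,w)-w\cdot[v].$$
By Lemma \ref{divdiff} (i), for all $\xi_3,\eta_3>0$,
\begin{equation}\label{kur}
(\xi-\eta)\cdot Y=(\xi_3-\eta_3)v(x,w)+\eta_3(w-w')\cdot[v]=\Phi(x,\xi)-\Phi(x,\eta).
\end{equation}
The map $Y$ is Lipschitz in $x$, and $\nabla[v]=[cn]$. Parts (ii) and (iii) of the lemma give
\begin{equation}\label{gradY}
\nabla Y_A=e_A+[c]_A\,n(x,w)+O_{\cM}(\ep),\qquad A=1,2.
\end{equation}
The middle term is parallel to $\nabla v(x,w)=(w,1)+O_{\cM}(\ep)$. It therefore drops out of the Jacobian:
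\begin{equation}\label{jac}
\det\partial_xY=\det\big(\nabla Y_1,\nabla Y_2,\nabla v(x,w)\big)=1+O_{\cM}(\ep).
\end{equation}

We claim that $x\mapsto Y$ is a bi-Lipschitz bijection of $\R^3$. Since $\partial_3v=1+O(\ep)$, the functions $(x',v(x,w))$ are global bi-Lipschitz coordinates. At fixed $v$, the derivative in $x_B$, $B=1,2$, is along $e_B-(n_B/n_3)e_3$, which is orthogonal to $n(x,w)$. By \eqref{gradY}, on each level surface the map $x'\mapsto(Y_1,Y_2)$ is the identity plus a map with Lipschitz constant $O(\ep)$. The claim follows. The bi-Lipschitz constant depends only on the Lipschitz constant of $Y$.

\vspace{0.2cm}

\noindent{\bf A weighted Plancherel formula.} Let $\Theta_R(y)=(1+|y|^2/R^2)^{-2}$. Its inverse Fourier transform is the probability density $k_R(\xi)=R^3e^{-R|\xi|}/8\pi$. By \eqref{kur} and the change of variables $y=Y$,
\begin{equation}\label{planch}
(2\pi)^{-3}\int e^{i\Phi(x,\xi)-i\Phi(x,\eta)}\Theta_R(Y)\det\partial_xY\,dx=k_R(\xi-\eta).
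\end{equation}
The map $Y$ is linear in $v$, and equals $x$ for the flat phase. Hence \eqref{B3} and Lemma \ref{divdiff} give $(Y-x)/(R+|x|)=O_{\cM}(\ep)$ for large $R$. It follows that $(R^2+|Y|^2)/(R^2+|x|^2)=1+O_{\cM}(\ep)$. Inverting in the algebra $\cM$ and using \eqref{jac}, we obtain
$$\Theta_R(Y)\det\partial_xY=\Theta_R(x)\big(1+O_{\cM}(\ep)\big).$$

Fix $\Lambda>0$. Let $\mathcal N$ be the norm of $U$ from $L^2(\Gamma\cap\{|\xi|\leq\Lambda\})$ to $L^2(\Theta_Rdx)$. It is finite, because $\Theta_R$ is integrable and $\|Uf\|_{L^\infty}\leq\|f\|_{L^1}$. Integrate \eqref{planch} against $f(\xi)\overline{f(\eta)}$. All the integrals converge absolutely, and \eqref{basic} gives
$$\left|\int\Theta_R|Uf|^2dx-\langle k_R*f,f\rangle\right|\leq C\ep\,\mathcal N^2\|f\|^2.$$
Thus $\mathcal N^2\leq1+C\ep\mathcal N^2$, so that $\mathcal N^2\leq2$. Letting $R\to+\infty$ proves the proposition. \QED

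\begin{remark}\label{large}
Assume only that $\|\nabla u\|_{\cD}<+\infty$ and that, for each $\nu\in\Sp$, the map $x\mapsto\partial_\xi\Phi(x,\nu)$ is a bi-Lipschitz bijection. Then $U$ is bounded on $L^2$. Indeed, take $\nu=e_3$ and use this map as coordinates $y$. Then $v=y_3+y'\cdot w+H(y,w)$, where $H$ and $\partial_wH$ vanish at $w=0$. The $y$-gradient of $H(y'/r,y_3,rw)$ has norm $\lesssim\varpi_{\nabla H}(10r)+\int_0^r\varpi_{\nabla H}(t)dt/t$ in $\cD$, which tends to $0$ with $r$. After this rescaling the above proof bounds $U$ on a small cone around $\nu$. We conclude by compactness of $\Sp$.
\end{remark}

\subsection{Proof of Proposition \ref{comm} (commutation with Fourier multipliers)}

\noindent{\bf One frequency.} Let $f$ be supported in $|\xi|\leq2^{j+1}$. We have
\begin{equation}\label{DU}
DUf-U(\xi f)=U_{\nabla h}(\la f),
\end{equation}
and the right-hand side has norm $\lesssim\ep2^j\|f\|$ by \eqref{amp} and \eqref{gradh}. Differentiating $e^{ity\cdot D}U(e^{i(1-t)y\cdot\xi}f)$ in $t$ gives $\|e^{iy\cdot D}Uf-U(e^{iy\cdot\xi}f)\|\lesssim\ep2^j|y|\|f\|$. By Fourier inversion, for $p\in C_c^\infty(\R^3)$ and $l\in\Z$,
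\begin{equation}\label{onefreq}
\|p(2^{-l}D)Uf-U(p(2^{-l}\xi)f)\|\lesssim_p\ep2^{j-l}\|f\|.
\end{equation}
Now
$$U-\widetilde U=\sum_j\sum_{l\geq j+3}P_lU\psi_j+\sum_jP_{\leq j-3}U\psi_j.$$
In the first sum, $\|P_lU\psi_j\|\lesssim\ep2^{j-l}$ by \eqref{onefreq}. The terms with a fixed value of $l-j$ are almost orthogonal, so this sum is $O(\ep)$. By duality, the second sum is $O(\ep)$ if
\begin{equation}\label{low}
\sum_j\|\psi_jU^*P_{\leq j-3}\phi\|^2\lesssim\ep^2\|\phi\|^2.
\end{equation}

\noindent{\bf Proof of \eqref{low}.} For a kernel $\sigma$ on $\R^3$, write $\sigma_j=2^{3j}\sigma(2^j\cdot)$. Let $\rho$ be an even mollifier supported in the unit ball. On the support of $\psi_j$ set
$$h_j=\rho_j*_xh,\qquad u_j=x\cdot\om+h_j,\qquad r=\la(h-h_j),\qquad V=\frac{\om}{\la(1+\om\cdot\nabla h_j)}.$$
We have
\begin{equation}\label{sigmas}
2^j(h-h_j)=\sigma_j*\nabla h,\qquad2^{-j}\nabla^2h_j=\sigma'_j*\nabla h,
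\end{equation}
where $\sigma(y)=\int_0^1t^{-4}y\rho(y/t)dt$ and $\sigma'=\nabla\rho$. Both kernels are integrable and supported in the unit ball, and their Fourier transforms are $O(\min(|\xi|,|\xi|^{-1}))$. By \eqref{gradh}, $r$ and $\nabla h_j$ are $O_{\cS}(\ep)$.

Since $V\cdot\nabla e^{i\la u_j}=ie^{i\la u_j}$, we have
$$U\psi_j=D\cdot U_{Ve^{-ir}}\psi_j+U_q\psi_j,\qquad q=1-e^{-ir}+ie^{-ir}\,{\rm div}\,V.$$
In the first term, $Ve^{-ir}=\xi/|\xi|^2+O_{\cS}(\ep2^{-j})$. The symbol of $P_{\leq j-2}$ vanishes on the support of $\psi_j$. Hence \eqref{onefreq} and \eqref{amp} give
$$\|P_{\leq j-2}U_{Ve^{-ir}}\psi_j\|\lesssim\ep2^{-j}.$$
The symbol $q$ is a sum of products of the functions \eqref{sigmas} with terms $O_{\cS}(1)$. Write $\nabla h=\langle A,B\rangle$ with $|A|\leq1$ and $|B|\lesssim\ep$, and set $\beta_j=|\sigma_j*B|+|\sigma_j'*B|$. We use $P_{\leq j-3}=P_{\leq j-3}P_{\leq j-2}$ and the second inequality in \eqref{amp} to obtain
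$$\|\psi_jU^*P_{\leq j-3}\phi\|\lesssim\ep2^{-j}\|\nabla P_{\leq j-3}\phi\|+\|\beta_jP_{\leq j-3}\phi\|.$$
By Plancherel, the squares of the first terms add up to $O(\ep^2\|\phi\|^2)$. Plancherel also gives, for every cube $Q$ of side $\ell$,
$$\sum_{2^{-j}\leq\ell}\int_Q\beta_j^2\,dx\lesssim\int_{3Q}|B|^2dx\lesssim\ep^2|Q|.$$
Carleson's embedding theorem \cite[chapter II, \S2]{St} states that this condition implies $\sum_j\|\beta_jP_{\leq j-3}\phi\|^2\lesssim\ep^2\|\phi\|^2$. This proves \eqref{low}.

\vspace{0.2cm}

\noindent{\bf End of the proof.} It is enough to prove \eqref{inter} for $\widetilde U$. We have
$$p(D)\widetilde U-\widetilde Up=\sum_j\widetilde P_j\big(p(D)U-Up\big)\psi_j.$$
In the term of index $j$ we may cut $p$ off smoothly to $|\xi|\sim2^j$. By \eqref{onefreq} each term is $O(\ep)$, and the terms are almost orthogonal. \QED

\subsection{Proof of Proposition \ref{onto} (surjectivity)}\label{sec:onto}

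\noindent{\bf A path of phases.} For $0<t\leq1$, let $\varrho_t$ be a smooth probability density on $SO(3)$ which is invariant under conjugation and supported within distance $t$ of the identity. We choose it continuous in $t$, with derivatives of order $i$ bounded by $C_it^{-3-i}$. Set
$$\cA_tF(x,\om)=\int_{SO(3)}F(x,O\om)\varrho_t(O)dO.$$
Then $\cA_t\om=\kappa_t\om$ with $\kappa_t=1+O(t^2)$. Define $u_t=x\cdot\om+\cA_th$ for $0<t\leq1$, and $u_t=x\cdot\om+(2-t)\cA_1h$ for $1\leq t\leq2$.

Each $u_t$ satisfies Assumption B with constant $C\ep$. For $t\geq1$ even Assumption A holds. For $t\leq1$, let $c_t=\cA_tc$. Then
$$\nabla u_t=c_t\big(\om+\cA_t(n-\om)+E/c_t\big),\quad E=\cA_t(cn)-\cA_tc\,\cA_tn+(1-c_t)(1-\kappa_t)\om.$$
Averaging preserves \eqref{B1}, \eqref{B2} and \eqref{B3}, so only $E/c_t$ has to be estimated. We have
$$\cA_t(cn)-\cA_tc\,\cA_tn=\frac12\iint\big(c(O\om)-c(O'\om)\big)\big(n(O\om)-n(O'\om)\big)\varrho_t(O)\varrho_t(O')dOdO'.$$
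Derivatives in $\om$ can be moved onto the densities. Hence $|\po^iE|\lesssim\ep t^{1+\alpha-i}$ and $|\po^ic_t|\lesssim t^{-i}$ for $i\leq2$. This gives $\|E/c_t\|_{\cD}\lesssim\ep t^\alpha\log(2/t)\lesssim\ep$.

\vspace{0.2cm}

\noindent{\bf Continuity along the path.} Let $U^t$ and $\widetilde U^t$ be the operators of the phase $\Phi_t=\la u_t$. In this paragraph $t$ lies in a compact subset of $(0,2]$, on which the constants may depend. All the $\om$-derivatives of $\nabla u_t$ are bounded, and $t\mapsto\nabla u_t$ is continuous in $L^\infty$. The proof that $Y$ is bi-Lipschitz applies with $\partial_w$ in place of $[\,\cdot\,]$, since \eqref{gradY} is then the usual Leibniz rule. It gives
$$|\partial_\xi\Phi_t(x,\xi)-\partial_\xi\Phi_t(y,\xi)|\gtrsim|x-y|.$$
Let $K_t(x,y)$ be the kernel of $U^t\psi_0\psi_k(U^t)^*$, where $|k|\leq1$. Integration by parts in $\xi$ gives $|K_t|\lesssim(1+|x-y|)^{-10}$. Directly, $|K_t-K_{t'}|\lesssim|x-y|\,\|\nabla u_t-\nabla u_{t'}\|_{L^\infty}$. The geometric mean of these bounds and Schur's test show that this operator is norm continuous in $t$. By scaling, the same is true of $U^t\psi_j\psi_k(U^t)^*$, uniformly in $|j-k|\leq1$. By almost orthogonality,
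$$\widetilde U^t(\widetilde U^t)^*=\sum_{|j-k|\leq1}\widetilde P_jU^t\psi_j\psi_k(U^t)^*\widetilde P_k$$
is norm continuous on $(0,2]$.

\vspace{0.2cm}

\noindent{\bf End of the proof.} By \eqref{isom} and Proposition \ref{comm} applied to $u_t$, we have $(\widetilde U^t)^*\widetilde U^t\geq\frac12$. So the spectrum of $\widetilde U^t(\widetilde U^t)^*$ does not meet $(0,\frac12)$. Its minimum is continuous in $t$, and equals 1 at $t=2$, where the phase is flat. Therefore $\|(\widetilde U^t)^*\phi\|^2\geq\frac12\|\phi\|^2$ for all $t$.

If $\widehat\phi\in C_c^\infty(\R^3\setminus0)$, then $(\widetilde U^t)^*\phi=\sum_j\psi_j(U^t)^*\widetilde P_j\phi$ is a finite sum. By dominated convergence it tends to $\widetilde U^*\phi$ in $L^2$ as $t\to0$. Such functions $\phi$ are dense. \QED

\section{Proof of Theorem \ref{th2} (existence and estimate of $(f_+,f_-)$)}

Both phases $u_\pm=\pm u(x,\pm\om)$ satisfy Assumption B. By Theorem \ref{th1}, we may take $G_\pm=M_\pm(\la f_\pm)\in L^2$ as new unknowns, and
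\begin{equation}\label{G}
\|G_\pm\|^2=(2\pi)^3(1+O(\ep))\|\la f_\pm\|^2.
\end{equation}
Let $\mathcal R=D/|D|$. By \eqref{DU}, \eqref{gradh}, and \eqref{inter} with $p=\xi/|\xi|$,
$$DM_\pm f_\pm=M_\pm(\om\la f_\pm)+O(\ep\|G_\pm\|)=\mathcal RG_\pm+O(\ep\|G_\pm\|)\quad\textrm{in }L^2.$$
In particular $M_\pm$ extends to a bounded map from $\{\la f\in L^2\}$ to $\dot H^1$.

Next, $g^{ij}\partial_iu_\pm\partial_ju_\pm=1+O_{\cS}(\ep)$. Taking the square root in the algebra $\cS$ gives $a(x,\pm\om)^{-1}=1+O_{\cS}(\ep)$. Hence $Q_\pm(\la f_\pm)=G_\pm+O(\ep\|G_\pm\|)$.

Let $\mathcal H=D\dot H^1$, a closed subspace of $(L^2)^3$. The system \eqref{system} is equivalent to $\mathcal L(G_+,G_-)=(D\phi_0,i\phi_1)$, where $\mathcal L:L^2\times L^2\to\mathcal H\times L^2$ differs by $O(\ep)$ in norm from
$$\mathcal L_0(G_+,G_-)=\big(\mathcal R(G_++G_-),\,G_+-G_-\big).$$
Since $\mathcal R$ is unitary from $L^2$ onto $\mathcal H$, the operator $\mathcal L_0/\sqrt2$ is unitary. Thus $\mathcal L$ is invertible, and \eqref{energy} follows from \eqref{G}. \QED

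\section{Proof of Theorem \ref{th3} (necessity of the Dini condition)}

We perturb the flat phase by a function which does not depend on $x_3$. This reduces the problem to two dimensions. We first construct a perturbation which changes the norm of a suitable vector by an amount comparable to its Dini integral. We then place many such perturbations at separated scales, so that their effects multiply.

\subsection{A building block}

Let $L$ be large. Let $p(y)$ and $q(\eta)$ be the functions $1/|y|$ and $1/|\eta|$ on $\R^2$, cut off smoothly at the dyadic ends of the annuli
$$L^{1/2}\leq|y|\leq L,\qquad L^{-1/4}\leq|\eta|\leq1,$$
and supported in them. Set $\tau(y,\eta)=-p(y)q(\eta)\sin(y\cdot\eta)$ for $\eta\in[-\pi,\pi]^2$, and extend $q$ and $\tau$ periodically in $\eta$. Since $|y||\eta|\geq1$ on the support,
\begin{equation}\label{tau}
|\partial_\eta^i\tau|\lesssim L^i,\qquad|\nabla_y\tau|+|\partial_\eta\nabla_y\tau|\lesssim1,\qquad|\partial^2_\eta\nabla_y\tau|\lesssim L.
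\end{equation}
Also $\|p\|^2_{\ell^2(\Z^2)}\sim\|q\|^2_{L^2(\mathbb T^2)}\sim\log L$. For $d\in\ell^2(\Z^2)$ let $\widehat d(\eta)=\sum_\ell d(\ell)e^{-i\ell\cdot\eta}$. Let $0\leq\mu\leq c_0/\log L$, where $c_0$ is a small constant, and define
$$\mathcal Kd(\ell)=(2\pi)^{-2}\int_{\mathbb T^2}e^{i\ell\cdot\eta}\big(e^{i\mu\tau(\ell,\eta)}-1\big)\widehat d(\eta)d\eta.$$

\begin{lemma}\label{block}
There are a number $s\in[0,1]$ with $s\sim\mu\log L$, and unit vectors $d^\pm$ supported in $|\ell|\leq L$, such that
$$\|(I+\mathcal K)d^\pm\|^2=1\pm s+s^2/2+O(L^{-1/4}).$$
\end{lemma}

\noindent{\bf Proof.} We have
$$e^{i\mu\tau}-1=\tfrac\mu2\,pq\,e^{-i\ell\cdot\eta}-\tfrac\mu2\,pq\,e^{i\ell\cdot\eta}+O(p^2q^2).$$
The last term contributes an operator of Hilbert--Schmidt norm $\lesssim\|p^2\|\|q^2\|\lesssim L^{-1/4}$. The second term contributes $-\frac\mu2p(\ell)(q\widehat d\,)^\vee(2\ell)$, an operator of norm at most $\sup p\,\sup q\leq L^{-1/4}$. The first term contributes $\frac\mu2\langle d,\check q\rangle p$.

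Let $q'$ be the restriction of $\check q$ to $|\ell|<L^{1/2}$. Then $\|\check q-q'\|\lesssim L^{-1/2}\|\nabla q\|\lesssim L^{-1/4}$. The vectors $e=p/\|p\|$ and $e'=q'/\|q'\|$ are orthonormal, and
$$\mathcal K=s\langle\cdot,e'\rangle e+O(L^{-1/4}),\qquad s=\tfrac\mu2\|p\|\|q'\|.$$
Take $d^\pm=(e\pm e')/\sqrt2$. \QED

\subsection{Superposition of blocks}

\noindent{\bf The choice of the parameters.} Let $L_k=2^{4^k}$, so that $L_{k+1}=L_k^4$. Set
$$\varpi_k=\varpi(1/L_{k+1}),\qquad\mu_k=\min(\varpi_k-\varpi_{k+1},\,c_0/\log L_k).$$
Since $\varpi$ is not Dini, $\sum4^k\varpi_k=+\infty$. Writing $\varpi_k=\sum_{l\geq k}(\varpi_l-\varpi_{l+1})$, we get $\sum4^k(\varpi_k-\varpi_{k+1})=+\infty$, and hence $\sum\mu_k\log L_k=+\infty$.

Let $\tau_k$, $\mathcal K_k$, $s_k$, $d_k^\pm$ correspond to $(L_k,\mu_k)$. Fix a large number $\Lambda$. Given $k_0$, choose $k_1$ such that $\Lambda\leq\sum_{k_0}^{k_1}s_k\leq\Lambda+1$. From now on $k_0\leq k\leq k_1$, and $o(1)$ refers to $k_0\to+\infty$ with $\Lambda$ fixed.

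Let $\kappa\in C_c^\infty((-1,1)^2)$ be nonnegative and equal to 1 for $|y|\leq1/4$, with $\sum_\ell\kappa(y-\ell)=1$. Let $Z_k$ be the set of sums $\sum_{l=k}^{k_1}L_l\ell_l$ with $\ell_l\in\Z^2$ and $|\ell_l|\leq L_l$, and let $Z_{k_1+1}=\{0\}$. For $y,w\in\R^2$ define
$$H_k(y,w)=\mu_k\sum_{\gamma\in Z_{k+1}}\sum_{\ell\in\Z^2}\kappa\left(\frac{y-\gamma}{L_k}-\ell\right)\tau_k(\ell,L_kw),\qquad H=\sum_kH_k.$$
The function $H_k$ vanishes unless $y$ is within distance $2L_k^2$ of $Z_{k+1}$. The discs $|y-\gamma|\leq L_{k+1}/4$, $\gamma\in Z_{k+1}$, are disjoint. On each of them, every $H_l$ with $l>k$ is independent of $y$.

\vspace{0.2cm}

\noindent{\bf The regularity of $H$.} As $\sum_\ell\nabla\kappa(y-\ell)=0$, the gradient $\nabla H_k$ involves only differences of $\tau_k$ at neighboring lattice points. By \eqref{tau},
$$|\nabla H_k|\lesssim\mu_k/L_k,\qquad|\partial_w\nabla H_k|\lesssim\mu_k,\qquad|\partial_w^2\nabla H_k|\lesssim\mu_kL_k^2.$$
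Thus $\nabla H$ and $\partial_w\nabla H$ are $O(\varpi_{k_0})=o(1)$, and
\begin{equation}\label{modH}
\varpi_{\nabla H}(t)\lesssim\sum_k\mu_k\min(1,L_k^2t)\lesssim\varpi(t).
\end{equation}
Indeed, the $\mu_k$ with $L_{k+1}t\geq1$ add up to at most $\varpi(t)$. For the other indices, concavity gives $\mu_kL_k^2t\leq L_k^{-2}\varpi(t)$.

As a periodic function of $\eta=L_kw$, $\nabla H_k$ has norm $O(\mu_k)$ in $H^2(\mathbb T^2)$, uniformly in $y$. Point evaluations are bounded on this Hilbert space. Hence
\begin{equation}\label{SH}
\|\nabla H\|_{\cS}\lesssim\sum_k\mu_k=o(1).
\end{equation}

\noindent{\bf Factorization.} With the unitary Fourier transform on $\R^2$, set
$$T_k\phi(y)=\frac1{2\pi}\int e^{iy\cdot w+i(H_k+\dots+H_{k_1})(y,w)}\widehat\phi(w)dw,\qquad T=T_{k_0},\qquad T_{k_1+1}=I.$$
Expand $e^{iH_k}-1=\sum_{m\in\Z^2}\sigma_m(y)e^{-iL_km\cdot w}$. Then
$$T_k\phi=T_{k+1}\phi+\sum_m\sigma_m\,T_{k+1}\big(\phi(\cdot-L_km)\big).$$
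By \eqref{tau}, $|\sigma_m|\lesssim(L_k/|m|)^5$. So the terms with $|m|>L_k^2$ have total norm $\lesssim L_k^{-1}\|T_{k+1}\|$. If $|m|\leq L_k^2$ and $\sigma_m(y)\neq0$, then $y$ and $y-L_km$ lie in the same disc $|y-\gamma|\leq L_{k+1}/4$. In that case $T_{k+1}(\phi(\cdot-L_km))(y)=T_{k+1}\phi(y-L_km)$. Therefore
$$\|T_k-S_kT_{k+1}\|\lesssim L_k^{-1}\|T_{k+1}\|,\quad\textrm{where }S_k\phi=\phi+\sum_{|m|\leq L_k^2}\sigma_m\,\phi(\cdot-L_km).$$
The operator $S_k-I$ acts separately on each of these discs and on each coset of $L_k\Z^2$. There it is a matrix whose Hilbert--Schmidt norm is $\lesssim\mu_k\|\tau_k\|_{L^2(\Z^2\times\mathbb T^2)}\lesssim s_k$. Hence $\|S_k\|\leq1+Cs_k$, and by induction
\begin{equation}\label{factor}
\|T\|\lesssim e^{C\Lambda},\qquad\|T-S_{k_0}\cdots S_{k_1}\|=o(1).
\end{equation}

\noindent{\bf The test functions.} Given sequences $d_k$ supported in $|\ell|\leq L_k$, set
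$$\Psi(y)=\sum_{\ell_{k_0},\dots,\ell_{k_1}}\Big(\prod_kd_k(\ell_k)\Big)\,\phi\Big(y-\sum_kL_k\ell_k\Big).$$
Suppose first that $\phi$ is supported in $|y|\leq L_{k_0}/4$. The terms then have disjoint supports, and $\|\Psi\|=\|\phi\|\prod\|d_k\|$. Within distance $L_k/4$ of $L_k\ell+\gamma$, where $\gamma\in Z_{k+1}$ and $|\ell|\leq2L_k^2$, we have $H_k=\mu_k\tau_k(\ell,L_kw)$. So $S_k$ acts on $\Psi$ by replacing $d_k$ with $(I+\mathcal K_k)d_k$, which is again supported in $|\ell|\leq L_k$.

Let $\Psi^\pm[\phi]$ correspond to $d_k=d_k^\pm$. Its Fourier transform is $\widehat\phi(w)\prod_k\widehat{d_k^\pm}(L_kw)$. The map $\phi\mapsto\Psi^\pm[\phi]$ is isometric on the functions supported in any one square of side $L_{k_0}$. Hence, for a fixed Schwartz function $\phi$, the part of $\phi$ in $|y|>L_{k_0}/4$ contributes $o(1)$. Lemma \ref{block} and \eqref{factor} now give $\|\Psi^\pm[\phi]\|=\|\phi\|+o(1)$ and
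\begin{equation}\label{twosides}
\|T\Psi^+[\phi]\|\geq e^{\Lambda/4}\|\phi\|-o(1),\qquad\|T\Psi^-[\phi]\|\leq e^{-\Lambda/4}\|\phi\|+o(1).
\end{equation}

Fix $\phi\neq0$ with $\widehat\phi\in C_c^\infty(\DD)$. Let $T^b$ be $T$ with a symbol $b(y,w)$ inserted. Let $b$ be one of $1$, $w+\nabla H$ and $(1+|w+\nabla H|^2)^{1/2}$. By \eqref{SH}, on $\DD$ we have $b=b_0(w)+o(1)$ in $\cS$, where $b_0$ is a fixed smooth function with $|b_0|\leq2$. As in \eqref{amp}, and using \eqref{factor}, we get $T^b\Psi^-[\phi]=T\Psi^-[b_0(D)\phi]+o(1)$. Thus
\begin{equation}\label{small}
\|T^b\Psi^-[\phi]\|\leq2e^{-\Lambda/4}\|\phi\|+o(1).
\end{equation}

\subsection{End of the proof of Theorem \ref{th3}}

Let $\zeta\in C_c^\infty(\R^2)$ be equal to 1 on $\DD$. For $\xi=\xi_3(w,1)$ with $\xi_3>0$, set
$$\la u(x,\om)=x\cdot\xi+\xi_3\zeta(w)H(x',w),$$
and let $u=x\cdot\om$ otherwise. We perform the construction with a small multiple of $\varpi$. Then \eqref{modH} gives \eqref{class}, even with $\ep/2$, when $k_0$ is large.

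Let $\vartheta\in C_c^\infty(\R)$ have norm 1, and set
$$f^\pm(\xi)=\de^{-1/2}\vartheta\big((\xi_3-1)/\de\big)\,\widehat{\Psi^\pm[\phi]}(w).$$
For the symbols $b$ above, Plancherel in $x_3$ shows that, as $\de\to0$,
$$\|f^\pm\|\to\|\Psi^\pm[\phi]\|,\qquad\|U_bf^\pm\|,\ \|U_b(\xi_3f^\pm)\|\to\|T^b\Psi^\pm[\phi]\|.$$
The passage to the limit is justified because the integrals in $w$ decay rapidly in $x'$, uniformly for $\xi_3$ near 1. Up to the factor $(2\pi)^{3/2}$, the components of $DM_+f^\pm$ and $Q_+(\la f^\pm)$ are exactly the functions $U_b(\xi_3f^\pm)$. Also $\la\sim1$ on the support of $f^\pm$. We choose $\Lambda$ large, then $k_0$ large, then $\de$ small. By \eqref{twosides} and \eqref{small}, both ratios of the theorem are larger than $2K$ for $f^+$ and smaller than $1/(2K)$ for $f^-$.

It remains to localize. The function $H$ has compact support in $x'$. Multiply it by a cutoff at $|x_3|\sim R$. For large $R$, \eqref{class} still holds. The functions $U_bf^\pm$ and $U_b(\xi_3f^\pm)$, formed with the new phase and symbols, decay rapidly uniformly in $R$, since $\partial_\xi\Phi=x+O(1)$ and the higher $\xi$-derivatives are bounded. So the ratios converge as $R\to+\infty$. Finally, a rescaling $u\mapsto\mu^{-1}u(\mu x,\om)$ moves the perturbation into the unit ball. It changes neither \eqref{class} nor the values taken by the ratios. \QED

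\section{Proof of Theorem \ref{th4} (the phases of \cite{Sz2})}

\subsection{The coordinates}

By \eqref{S2}, $N(x,\cdot)$ is locally injective and $|\po N|\lesssim1$. By invariance of domain it is a covering of the unit sphere of $T_x\Sigma$, hence a homeomorphism. It changes lengths of curves, and so geodesic distances, by a factor $1+O(\ep)$. Therefore
$$g(N(x,\om),N(x,\om'))=\om\cdot\om'+O(\ep).$$
Let $N_i=N(\cdot,e_i)$. The differentials of the functions $u(\cdot,e_i)$ are orthonormal up to $O(\ep)$. These functions define a local diffeomorphism which is the identity outside a compact set, hence a global one. From now on $x$ denotes these coordinates. We have $g_{ij}=\de_{ij}+O(\ep)$. Expanding $N$ in the frame $N_i$ gives $\partial_xu=cn$, with
$$c=a^{-1},\qquad n=J(x)Z,\qquad Z_i=g(N,N_i)=\om_i+O(\ep),$$
where the matrix $J=I+O(\ep)$ does not depend on $\om$.

In particular $\partial_xu=\om+O(\ep)$. If $x^\perp$ is the projection of $x$ on $\om^\perp$, then $(x^\perp,u)$ are bi-Lipschitz coordinates. The Euclidean Sobolev inequalities thus hold on $\Sigma$ and on each $P_u$, for scalars and for norms of tensors. Finally, $u-x\cdot\om$ has compact support in $x$ and three bounded derivatives in $\om$. This gives \eqref{B3} for large $R$.

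\subsection{Proof of \eqref{B1}}

The inequality $\|F\|^4_{L^4(P_u)}\lesssim\|F\|^2_{L^2(P_u)}\|\nabb F\|^2_{L^2(P_u)}$ and \eqref{S1} bound $\nabla a$ in $L^4$. For every vector $X$,
\begin{equation}\label{frame}
\nabla_XN=\theta(X,\cdot)-g(X,N)\nabb\log a.
\end{equation}
So $\nabla N$ is bounded in $L^4$. The Hessian of $a$ is symmetric, so that $|\nabla\nabb a|\lesssim|\nabb\nabla a|+|\nabla N||\nabla a|$, which is bounded in $L^2$. Hence $\nabb a$ and $\nabla N$ are bounded in $L^6$.

Let $W=\po Z_i$, the derivative being along a rotation field. Differentiating \eqref{frame} in $\om$ with $X$ fixed, we find
$$|\nabb W|\lesssim|\po\theta|+|\nabla N|+|\nabla N_i|.$$
The same bound holds for $|\nabla W|$ after adding $|\nabla\po a|+|\nabla a|(1+|\po a|)$. Thus $\nabb W$ is bounded in $L^6$, and $\nabla W$ is bounded in $L^2$.

On a box of size $r\times r\times r^3$ in the coordinates $(x^\perp,u)$, with $r\leq1$, the Poincar\'e inequality bounds the mean oscillation of $W$ by
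$$Cr\cdot r^{-5/6}+Cr^3\cdot r^{-5/2}\lesssim r^{1/6}.$$
Summing over dyadic $r$ gives $|W(x,\om)-W(y,\om)|\lesssim|x-y|^{1/18}$.

Next, $\nabla\po^2N$ is bounded in $L^2$ and $N=\om$ for $|x|\geq2$. So $\po W$ is bounded in $L^6$ of any unit ball. Averaging over a ball of radius $r$, we get
$$|W(x,\om)-W(x,\om')|\lesssim r^{1/18}+r^{-1/2}|\om-\om'|.$$
With $r=|\om-\om'|^{9/5}$, this bounds $Z(x,\cdot)$ in $C^{1,1/10}$. Interpolating with $|Z-\om|\lesssim\ep$, we see that $Z-\om$ is $O(\ep^{1/22})$ in $C^{1,1/20}$, uniformly in $x$. This proves \eqref{B1}.

\subsection{Proof of \eqref{B2} and \eqref{symb}}

The following lemma is proved in Appendix B.

\begin{lemma}\label{schur}
If the right-hand side of \eqref{symb} is at most $1$, then for all $\nu$ and $r$,
$$\|b-b(\cdot,\nu)\|_{\cS(\{|\om-\nu|\leq r\})}\lesssim r^{1/15}.$$
\end{lemma}

The case $r=2$ gives \eqref{symb}. Applying the lemma to a multiple of $a-1$ gives \eqref{B2} for $a$, with constant $O(\ep)$. Since $\cS$ is a Banach algebra, \eqref{B2} also holds for $c=a^{-1}$. This completes the proof of Theorem \ref{th4}. \QED

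\appendix

\section{Proof of Lemma \ref{divdiff}}

We write $z=w-w'$, and $\partial$ for derivatives in the angular variables. We use three facts about $\cM$.
\begin{enumerate}
\item[(a)] If $m=\int B(x,\zeta)A(\zeta,w)C(\zeta,w')d\zeta$, then
$$\|m\|_{\cM}\leq\|B\|_{L^\infty}\sup_w\|A\|_{L^2_\zeta}\sup_{w'}\|C\|_{L^2_\zeta}.$$
\item[(b)] Suppose $m=0$ for $|z|>16\de$. Let $Q$ run over a grid of squares of side $\de$, and let $Q^*$ be the $16\de$-neighborhood of $Q$. Then $\|m\|_{\cM}$ is bounded by a constant times the largest norm of the restrictions of $m$ to the blocks $Q\times Q^*$.
\item[(c)] If $m$ is defined for all $w,w'\in\R^2$, vanishes for $|z|>16\de$, and satisfies $|(\de\partial)^im|\leq1$ for $i\leq5$, then $\|m\|_{\cM}\lesssim1$.
\end{enumerate}
Fact (a) is the definition with $H_1=H_2=L^2_\zeta$. For (b), take the direct sum over $Q$; the sets $Q^*$ have bounded overlap. Fact (c) follows from (b) by a Fourier expansion on each block.

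\vspace{0.2cm}

\noindent{\bf Definition of $[F]$ and proof of (i).} Let $\de_k=2^{-2^k}$ for $k\geq0$. Let $\rho_k$ be an even mollifier at scale $\de_k$, supported in $\de_k\DD$, and let $F_k=\rho_k*F$. Let $\varphi$ now be a smooth function equal to 1 for $|z|\leq4$ and to 0 for $|z|\geq8$. Set $\varphi_k=\varphi(z/\de_k)$ and $\chi_k=\varphi_k-\varphi_{k+1}$. Then $\sum\chi_k=\varphi_0=1$ for $0<|z|\leq2$. Define
$$[F]=\frac{z}{|z|^2}\big(F(w)-F(w')\big)+\frac{z^\perp}{|z|^2}\sum_{k\geq0}\chi_k\,z^\perp\cdot\partial F_k(w).$$
Property (i) is immediate. Splitting $\chi_k$ into $2^k$ dyadic pieces and using (c), we obtain
\begin{equation}\label{proj}
\big\|\chi_kz_Az_B/|z|^2\big\|_{\cM}\lesssim2^k.
\end{equation}

\noindent{\bf Proof of (ii).} We may assume that $F$ is real. After multiplying by a cutoff equal to 1 on $2\DD$, we may assume that it is supported in $\frac52\DD$. Let $\varpi_k=\varpi_F(\de_k)$ and $G_k=F_{k+1}-F_k$. Then
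\begin{equation}\label{sum}
\sum_k2^k\varpi_k\lesssim\|F\|_{\cD},
\end{equation}
$$|\partial^{1+i}F_k|\lesssim\varpi_k\de_k^{-i}\quad(i\geq1),\qquad|\partial^{1+i}G_k|\lesssim\varpi_k\de_{k+1}^{-i}\quad(i\geq0).$$
Using $F-F_k=\sum_{l\geq k}G_l$, we split $[F]=I+II+III$, where
\begin{align*}
I&=\sum_k\chi_k\partial F_k(w)=\varphi_0\partial F_0(w)+\sum_k\varphi_{k+1}\partial G_k(w),\\
II&=\sum_k\chi_k\frac{z\otimes z}{|z|^2}\,\varphi\Big(\frac z{2\de_k}\Big)\int_0^1\big(\partial F_k(w-tz)-\partial F_k(w)\big)dt,\\
III&=\sum_k(1-\varphi_{k+1})\frac z{|z|^2}\big(G_k(w)-G_k(w')\big).
\end{align*}
By (c), $\|I\|_{\cM}\lesssim\|F\|_{\cD}+\sum\varpi_k$. By (c) and \eqref{proj}, $\|II\|_{\cM}\lesssim\sum2^k\varpi_k$.

For $III$, identify $\R^2$ with $\mathbb C$, so that $z/|z|^2$ is the conjugate of $1/z$. Fix $k$, and write $G=G_k$ and $\de=\de_{k+1}$. The Cauchy--Pompeiu formula gives
$$\frac{G(w)-G(w')}{w-w'}=-\frac1\pi\int\frac{\bar\partial G(x,\zeta)}{(w-\zeta)(w'-\zeta)}d\zeta,$$
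where $d\zeta$ is the area element. Write $1/y=s(y)+e(y)$ with $e(y)=\varphi(8y/\de)/y$. Then $e$ is supported in $|y|\leq\de$, $\|e\|_{L^1}\lesssim\de$, and $|(\de\partial)^is|\lesssim(\de+|y|)^{-1}$. In particular, each $(\de\partial)^is$ has norm $\lesssim2^{k/2}$ in $L^2(10\DD)$. We insert this splitting in both factors.

The term with two factors $e$ vanishes on the support of $1-\varphi_{k+1}$. The term with two factors $s$ has norm $\lesssim2^k\varpi_k$, by (a). The two mixed terms are symmetric. One of them is
$$\int e(y)\,m_y\,dy,\qquad m_y(x,w,w')=\bar\partial G(x,w-y)\,s(w'-w+y).$$
Let $\mathcal G$ be the kernel of $(1-\de^2\Delta)^{-1}$ on $\R^2$, so that $\|\mathcal G\|_{L^2}\lesssim\de^{-1}$. We have
$$m_y(x,w,w')=\int\mathcal G(w-\zeta)\,(1-\de^2\Delta_\zeta)m_y(x,\zeta,w')\,d\zeta.$$
The Leibniz rule and (a) give $\|m_y\|_{\cM}\lesssim\de^{-1}2^{k/2}\varpi_k$. So the mixed terms have norm $\lesssim2^{k/2}\varpi_k$. As $\|1-\varphi_{k+1}\|_{\cM}\lesssim1$, we get $\|III\|_{\cM}\lesssim\sum2^k\varpi_k$.

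By \eqref{sum}, $\|[F]\|_{\cM}\lesssim\|F\|_{\cD}$. The bound in $\cS(\DD)$ follows from the identity $F(x,w)=F(x,0)+w\cdot[F](x,w,0)$.

\vspace{0.2cm}

\noindent{\bf Proof of (iii).} Since $\int\partial\rho_k=0$, the definition gives
$$[cn]-[c]\,n(w)-c(w')[n]=\sum_k\chi_k\frac{z^\perp\otimes z^\perp}{|z|^2}R_k,$$
$$R_k=\int\partial\rho_k(y)\big(c(w-y)-c(w')\big)\big(n(w-y)-n(w)\big)dy.$$
Consider a block $Q\times Q^*$ at scale $\de_k$, and fix $w_Q\in Q$. Subtracting and adding $c(w_Q)$, we see from \eqref{B2} that $c(w-y)-c(w')$ has norm $\lesssim\ep\de_k^\alpha$ on the block. Part (ii), applied to the rescalings of $n-n(w_Q)$ by the factor $\de_k$, shows that $n(w-y)-n(w)$ has norm $\lesssim\de_k$ there. Finally $\|\partial\rho_k\|_{L^1}\lesssim\de_k^{-1}$. By (b) and \eqref{proj}, the sum has norm $\lesssim\ep\sum2^k\de_k^\alpha\lesssim\ep$. \QED

\section{Proof of Lemma \ref{schur}}

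Let $G=\partial_xb$ and $F=|\nabla b|_g\sim|G|$. Then $F$ is bounded in $L^\infty_uL^2(P_u)$, and $\nabb F$ is bounded in $L^2$. As in section 6.2, this gives $\sup_\om\|G\|_{L^4_x}\lesssim1$.

\vspace{0.2cm}

\noindent{\bf A gain from averaging in $\om$.} We claim that
\begin{equation}\label{L5}
\|G\|_{L^5_xL^2_\om}\lesssim1.
\end{equation}
Let $0<\beta=|\om-\om'|\leq1/10$, and use primes for quantities evaluated at $\om'$. Let $z=x\cdot e$, where $e$ is a unit vector orthogonal to $\om$ and $\om'$. On vectors tangent to $P_u$, the differential of $u'/\beta$ is $c'(n'-n)/\beta$. By \eqref{B1} this is uniformly close to $(\om'-\om)/\beta$. Hence $(u'/\beta,z)$ are uniformly bi-Lipschitz global coordinates on each $P_u$. The same is true of $(u/\beta,z)$ on each $P_{u'}$, and $dx\sim\beta^{-1}du\,du'\,dz$.

On $\R^2$, Bernstein's inequality bounds the $L^5_zL^\infty_y$ norm of a function of frequency $M$ by $M^{4/5}$ times its $L^2$ norm. Summing over dyadic $M$ gives
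$$\|f\|_{L^5_zL^\infty_y}\lesssim\|f\|^{1/5}\|\nabla f\|^{4/5}.$$
Apply this on each $P_u$. It shows that $F_*(u,z)=\sup_{u'}F$ is bounded in $L^{5/2}_uL^5_z$, hence in $L^5_zL^{5/2}_u$ by Minkowski's inequality. The same holds for $F'_*(u',z)=\sup_uF'$. Therefore
$$\int(FF')^{5/2}dx\lesssim\beta^{-1}\int\|F_*(\cdot,z)\|_{L^{5/2}}^{5/2}\|F'_*(\cdot,z)\|_{L^{5/2}}^{5/2}\,dz\lesssim\beta^{-1}.$$
We integrate over $\om,\om'$ in a small cap, and sum over finitely many caps. This bounds $F$ in $L^5_xL^{5/2}_\om$, and proves \eqref{L5}.

\vspace{0.2cm}

\noindent{\bf Decomposition in frequency.} Let $M=2^j$ with $j\geq1$. Then $P_jb=M^{-1}\sigma_j*G$, with $\sigma_j=M^3\sigma(M\cdot)$ and $\sigma$ a Schwartz function. For any $H(x,\om)$, the convolution $\sigma_j*H$ is both an inner product in $L^2(\R^3)$ and an average of translates of $H$. Hence
\begin{equation}\label{two}
\|\sigma_j*H\|_{\cS}\lesssim\min\Big(M^{3/2}\sup_\om\|H\|_{L^2_x},\ \|H\|_{\cS}\Big).
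\end{equation}
Let $\cA_t$ be the average of section \ref{sec:onto}, and let $E=\{x:\ \|G(x,\cdot)\|_{L^2_\om}>T\}$. By \eqref{L5}, $|E|\lesssim T^{-5}$. We split $G$ into three terms, which satisfy
$$\sup_\om\|G-\cA_tG\|_{L^2_x}\lesssim t,\qquad\sup_\om\|1_E\cA_tG\|_{L^2_x}\lesssim T^{-5/4},\qquad\|1_{E^c}\cA_tG\|_{\cS}\lesssim T/t.$$
The first bound uses $\nabla\po b\in L^2$, and the second uses $G\in L^4$. For the third, $\cA_tG(x,\om)$ is the inner product in $L^2(\Sp)$ of $G(x,\cdot)$ with a function of norm $O(1/t)$. By \eqref{two},
$$\|P_jb\|_{\cS}\lesssim M^{1/2}t+M^{1/2}T^{-5/4}+\frac T{Mt}\lesssim M^{-1/28}$$
if we choose $t=M^{-15/28}$ and $T=M^{3/7}$.

On the cap $|\om-\nu|\leq r$, the function $b-b(\cdot,\nu)$ is $O(r)$ in $H^1$. By the first bound in \eqref{two}, the norms in $\cS$ of its projections $P_{\leq0}$ and $P_j$ are $O(r)$ and $O(M^{1/2}r)$. Its norm is therefore
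$$\lesssim r+\sum_{j\geq1}\min\big(2^{j/2}r,\,2^{-j/28}\big)\lesssim r^{1/15}$$
for $r\leq2$, which is the only case to consider. \QED

\end{document}
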